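\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\HNN}{HNN}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Strong accessibility of pro-$p$ groups]{Strong accessibility of finitely generated pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Split a finitely generated pro-$p$ group over a procyclic subgroup, do the same with the vertex groups, and continue, always giving priority to free splittings. We prove that this process terminates. In contrast with the known theorems for abstract groups, no finiteness condition on the relations is needed. The result has a relative version, which also allows splittings over parabolic subgroups, and it implies the pro-$p$ analogue of Swarup's strong accessibility conjecture for all finitely generated virtually torsion-free pro-$p$ groups.

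As a consequence, a finitely generated pro-$p$ group has only finitely many conjugacy classes of maximal rigid subgroups. These are finitely generated, satisfy a Grushko inequality, and determine whether the group is finitely presented or coherent. We also show that strong accessibility fails over free pro-$p$ groups of rank two.
\end{abstract}

\maketitle

\section{Introduction}

Dunwoody's accessibility theorem \cite{Dunwoody} says that a finitely presented group cannot be split indefinitely over finite subgroups, and Bestvina and Feighn \cite{BF} bounded the size of its reduced graphs of groups with small edge groups. These results do not control a \emph{hierarchy}, in which one splits a group, then its vertex groups, and so on. An infinite edge group of one stage may fix no vertex at the next stage, and then the successive splittings do not fit into a single graph of groups.

Swarup conjectured that the process terminates for a hyperbolic group that is split over finite and two-ended subgroups, with priority given to the finite ones (see \cite{Bestvina}). A statement of this kind is called \emph{strong accessibility}. Delzant and Potyagailo \cite{DP} proposed a general theorem for finitely presented groups. Louder and Touikan \cite{LT} found a gap in its proof and established strong accessibility for almost finitely presented groups under additional hypotheses, which hold for hyperbolic groups that are virtually without $2$-torsion. These arguments rely on tracks in finite $2$-complexes. Groups that are only finitely generated can behave very differently: Dunwoody and Jones \cite{DJ} found one with a non-trivial decomposition $G\cong A*_{\Z}G$.

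For pro-$p$ groups there is no theory of tracks. The accessibility results known to us concern a single graph of groups or a single action on a pro-$p$ tree; see Wilkes \cite{Wilkes} for finite edge groups, and Snopce--Zalesskii \cite{SZ} and Chatzidakis--Zalesskii \cite{CZ} for procyclic ones. The purpose of this paper is to settle the strong accessibility problem for pro-$p$ groups over procyclic subgroups.

By a \emph{splitting} of a pro-$p$ group $G$ over a subgroup $C$ we mean a decomposition as a proper amalgamated free pro-$p$ product $G=A\amalg_CB$ with $A\neq C\neq B$, or as a proper pro-$p$ HNN-extension $G=\HNN(A,C,t)$. Here \emph{proper} means that the vertex groups ($A$ and $B$, or $A$ alone) embed in $G$. The splitting is \emph{free} if $C=1$; for instance $\Z_p=\HNN(1,1,t)$ splits freely. A \emph{chain of splittings} is a sequence $G=G_0>G_1>\cdots$ in which each $G_{i+1}$ is a vertex group of a specified splitting of $G_i$.

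Infinite chains do exist. The free pro-$p$ group on $x,y$ splits as $\langle x\rangle\amalg_{\langle x^p\rangle}\langle x^p,y\rangle$, and this can be repeated forever. Our main theorem says that a free factor is responsible for every infinite chain. Procyclic groups may be finite or infinite.

\begin{thmA}
Let $G$ be a finitely generated pro-$p$ group and let $G=G_0>G_1>\cdots$ be a chain of splittings over procyclic subgroups.
\begin{itemize}
\item[(1)] If the chain is infinite and $K=\bigcap_iG_i$, then for all large $i$ we have $G_i=K\amalg F_i$, where $F_i$ is a non-trivial free pro-$p$ group whose rank does not depend on $i$.
\item[(2)] If the specified splitting of $G_i$ is free whenever $G_i$ splits freely, then the chain is finite.
\end{itemize}
\end{thmA}

Part (1) is reminiscent of Takahasi's theorem \cite{Takahasi} on descending chains of subgroups of bounded rank in a free group. We prove it for groups that are finitely generated relative to a finite family of arbitrary subgroups, allowing also splittings over subgroups of members of the family (Theorem \ref{chain} and Corollary \ref{relative}). This corresponds to the elementary splittings of a relatively hyperbolic group.

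Combining Theorem A with the pro-$p$ Stallings theorem of Weigel and Zalesskii \cite{WZ}, we obtain a pro-$p$ version of Swarup's conjecture.

\begin{thmB}
Let $G$ be a finitely generated virtually torsion-free pro-$p$ group and let $G=G_0>G_1>\cdots$ be a chain of splittings over virtually procyclic subgroups. Suppose that the specified splitting of $G_i$ is over a finite subgroup whenever $G_i$ has such a splitting. Then the chain is finite.
\end{thmB}

Some restriction on torsion is necessary here, because Wilkes \cite{Wilkes} constructed a finitely generated pro-$p$ group that can be split indefinitely over finite subgroups.

\smallskip

Although a hierarchy involves many choices, the groups at its bottom are essentially canonical. Call a pro-$p$ group \emph{rigid} if it is not procyclic and fixes a vertex in every action on a pro-$p$ tree with procyclic edge stabilizers. A rigid group need not be finitely generated. Recall that a pro-$p$ group is \emph{coherent} if its finitely generated subgroups are finitely presented.

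\begin{thmC}
Let $G\neq1$ be a finitely generated pro-$p$ group. There are finitely generated rigid subgroups $R_1,\dots,R_m$ of $G$, with $m\geq0$, such that
\begin{itemize}
\item[(1)] $G$ is built from $R_1,\dots,R_m$ and finite cyclic groups by finitely many amalgamated products and HNN-extensions over procyclic subgroups;
\item[(2)] every rigid subgroup of $G$ lies in exactly one conjugate of exactly one $R_j$;
\item[(3)] $\sum_{j}(d(R_j)-1)\leq d(G)-1$;
\item[(4)] $G$ is finitely presented if and only if every $R_j$ is, and $G$ is coherent if and only if every $R_j$ is;
\item[(5)] if $G$ is torsion-free, then the restriction map $H^n(G)\to\bigoplus_jH^n(R_j)$ is surjective for $n=2$ and bijective for $n\geq3$.
\end{itemize}
\end{thmC}

Theorem A does not extend to edge groups with two generators, even if priority is given to all splittings over procyclic subgroups.

\begin{thmD}
There is an infinite chain of splittings $G_1>G_2>\cdots$ over free pro-$p$ groups of rank two in which every $G_i$ is finitely generated and rigid.
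\end{thmD}

In place of tracks we use a stabilization argument. The number of generators does not increase along a chain of splittings over procyclic subgroups \cite[Lemma 2.1]{SZ}. Once it is constant, no class of $H^2$ is lost at any step, so the intersection of the chain carries all the relations. The free factor is then detected as in Stallings' homological criterion \cite{Stallings}.

Two cases are left open. We do not know whether virtual torsion-freeness in Theorem B can be replaced by a bound on the orders of finite subgroups. Outside the relative setting, we also do not know whether strong accessibility holds over $\Z_p^n$ for $n\geq2$, with priority given to edge groups of smaller rank.

\medskip

\noindent\textit{Organization.} Section 2 contains the relative theorem, of which Theorem A is a special case. Theorems B and C are deduced in Sections 3 and 4. The example for Theorem D occupies Section 5.

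\medskip

\noindent\textit{Notation.} The prime $p$ is arbitrary. All subgroups are closed, all homomorphisms are continuous, and generation is topological. We write $d(G)$ for the minimal number of generators, $\Phi(G)$ for the Frattini subgroup, $H^n(G)$ for $H^n(G,\F_p)$, and $x^g$ for $g^{-1}xg$. A \emph{character} is a homomorphism to $\F_p$.

\section{The chain theorem for splittings over procyclic and parabolic subgroups}

The goal of this section is a relative form of Theorem A. We begin by setting up the terminology.

A \emph{pair} $(G,\cP)$ consists of a pro-$p$ group $G$ and a finite, possibly empty, list $\cP=(P_1,\dots,P_m)$ of subgroups. Let $X(G,\cP)$ be the space of characters of $G$ that vanish on every $P_k$, and put
\[
d(G,\cP)=\dim X(G,\cP),\qquad \kappa(G,\cP)=d(G,\cP)+m.
\]
Replacing the $P_k$ by conjugates does not affect these. The pair is \emph{finitely generated} if $d(G,\cP)$ is finite. Every proper subgroup of a pro-$p$ group lies in the kernel of a non-zero character. Hence, if $G\neq1$, then $\kappa(G,\cP)\geq1$, with equality only when $\cP=(G)$, or when $\cP$ is empty and $G$ is procyclic.

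A splitting has two \emph{copies} of its edge group: $C\leq A$ and $C\leq B$ for $A\amalg_CB$, and $C,C^t\leq A$ for $\HNN(A,C,t)$.

\begin{definition}
Consider a splitting of $G$ over $C$ in which every $P_k$ is conjugate into a vertex group. Replace $P_k$ by such a conjugate and assign it to that vertex group. In this way each vertex group receives a list.
\begin{itemize}
\item The splitting is \emph{parabolic} if $C\neq1$ and one copy of the edge group lies in a member of the list of its vertex group. We then choose such a copy and append the \emph{other} copy to the list of its own vertex group.
\item The splitting is \emph{cyclic} if it is not parabolic and $C$ is procyclic.
\end{itemize}
In both cases we speak of an \emph{elementary splitting} of $(G,\cP)$, and the vertex groups with their lists are its \emph{vertex pairs}. A parabolic splitting is \emph{peripheral} if it has the form $A\amalg_CP_k$ and the list of the vertex group $P_k$ is $(P_k)$.
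\end{definition}

A peripheral splitting merely shrinks one member of the list from $P_k$ to $C$. If $\cP$ is empty, then the elementary splittings are exactly the splittings over procyclic subgroups, and the vertex pairs again have empty lists. In that case the inequalities in the next lemma are those of \cite[Lemma 2.1]{SZ}. We need to know, in addition, when equality holds.

\begin{lem}\label{rank}
Let $(A,\cP_A)$ be a vertex pair of an elementary splitting over $C$ of a finitely generated pair $(G,\cP)$. Then $\kappa(A,\cP_A)\leq\kappa(G,\cP)$. For an amalgamated product with second vertex pair $(B,\cP_B)$ we have
\[
\kappa(A,\cP_A)+\kappa(B,\cP_B)\leq\kappa(G,\cP)+1 .
\]
If $\kappa(A,\cP_A)=\kappa(G,\cP)$, then one of the following holds.
\begin{itemize}
\item[(a)] The splitting is a parabolic HNN-extension, and $d(A,\cP_A)=d(G,\cP)-1$.
\item[(b)] The splitting is peripheral, $G=A\amalg_CP_k$, and $\cP_A$ is obtained from $\cP$ by replacing $P_k$ with $C$.
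\item[(c)] The splitting is cyclic, $C=\langle c\rangle\neq1$ and $\cP_A=\cP$. Either $G=A\amalg_CB$ with $B$ procyclic, and we put $u=c$, or $G=\HNN(A,C,t)$, and we put $u=c^{-1}c^t$. There is $\chi\in X(A,\cP)$ with $\chi(u)\neq0$, and the restriction map $X(G,\cP)\to X(A,\cP)$ is not injective.
\end{itemize}
\end{lem}

\begin{proof}
Write $X_G,X_A,X_B$ and $\kappa_G,\kappa_A,\kappa_B$ for the invariants of the pairs. We compute $X_G$ from the universal property of the splitting.

Suppose first that the splitting is parabolic. Then all the characters under consideration vanish on the copies of the edge group, and the total length of the lists goes up by one. For an HNN-extension $X_G\cong X_A\oplus\F_p$, so $\kappa_A=\kappa_G$ and (a) holds. For an amalgamated product $X_G\cong X_A\oplus X_B$, so $\kappa_A+\kappa_B=\kappa_G+1$. The list $\cP_B$ is not empty. Thus $\kappa_A\leq\kappa_G$, with equality only if $\cP_B=(B)$. As $B\neq C$, the member $B$ must then be one of the $P_k$, and (b) holds.

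Now let the splitting be cyclic, with $C=\langle c\rangle$. For an amalgamated product, $X_G$ is the kernel of
\[
\lambda\colon X_A\oplus X_B\to\F_p,\qquad(\alpha,\beta)\mapsto\alpha(c)-\beta(c).
\]
Hence $\kappa_A+\kappa_B=\kappa_G+\rk\lambda$. Since $B\neq1$, we get $\kappa_A\leq\kappa_G$, with equality only if $\lambda\neq0$ and $\kappa_B=1$. Then $C\neq1$, and $\cP_B\neq(B)$ because the splitting is not parabolic. So $\cP_B$ is empty and $B$ is procyclic. As $C\neq B$, every character of $B$ vanishes on $c$. Therefore $\lambda\neq0$ yields the required $\chi$. Moreover, a non-zero character of $B$, extended by zero on $A$, lies in the kernel of $X_G\to X_A$.

For an HNN-extension, $X_G\cong\ker\lambda\oplus\F_p$, where now $\lambda\colon X_A\to\F_p$ is evaluation at $c^{-1}c^t$. Hence $\kappa_A=\kappa_G-1+\rk\lambda$, and $\kappa_A=\kappa_G$ exactly when $\lambda\neq0$. The character that is zero on $A$ and sends $t$ to $1$ lies in the kernel of $X_G\to X_A$.
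\end{proof}

Next we show that no relations are lost in cases (b) and (c). It is convenient to describe relative cohomology in degree two by extensions.

\begin{definition}
A \emph{marked extension} of $(G,\cP)$ is a central extension of pro-$p$ groups
\[
1\longrightarrow\F_p\longrightarrow E\stackrel{\pi}{\longrightarrow}G\longrightarrow1
\]
together with sections $s_k\colon P_k\to E$ of $\pi$. Sections are always homomorphisms. The marked extension is \emph{trivial} if some section $G\to E$ extends all the $s_k$.
\end{definition}

The images of the sections $G\to E$ are precisely the kernels of those characters of $E$ that are non-zero on $\ker\pi$. So a marked extension is trivial if and only if some character of $E$ vanishes on all the $s_k(P_k)$ but not on $\ker\pi$. If $H\leq G$ and $Q_k\leq H\cap P_k$, then a marked extension of $(G,\cP)$ restricts to one of $(H,(Q_1,\dots,Q_m))$.

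\begin{lem}\label{step}
In cases {\rm(b)} and {\rm(c)} of Lemma \ref{rank}, a marked extension of $(G,\cP)$ is trivial as soon as its restriction to $(A,\cP_A)$ is trivial.
\end{lem}

\begin{proof}
Let $s\colon A\to E$ be a section that trivializes the restriction. In case (b) the sections $s$ and $s_k$ agree on $C$. They define a section on $A\amalg_CP_k$, and it extends all the markings.

In case (c), for each $n\in\F_p$ the map $x\mapsto s(x)\cdot(n\chi(x))$ is again a section over $A$. It extends the markings, because $\chi\in X(A,\cP)$.

Suppose that $G=\HNN(A,C,t)$, and let $\tilde t\in E$ be a preimage of $t$. The elements $s(c)^{\tilde t}$ and $s(c^t)$ differ by an element of $\ker\pi$. The above modification of $s$ changes their difference by $n\chi(u)$. As $\chi(u)\neq0$, we may assume that they are equal. Then $s$ and $\tilde t$ define the required section.

Suppose that $G=A\amalg_CB$ with $B$ procyclic. We claim that there is a section $s'\colon B\to E$. This is clear if $B\cong\Z_p$. If $B$ is finite and there is no section, then $\pi^{-1}(B)$ is cyclic. But it contains $\pi^{-1}(C)=s(C)\times\F_p$ with $C\neq1$, so the claim follows. Since $\chi(c)\neq0$, we can modify $s$ so that $s(c)=s'(c)$. Then $s$ and $s'$ define the required section.
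\end{proof}

\begin{lem}\label{limit}
Let $H_0\geq H_1\geq\cdots$ be pro-$p$ groups, and for $k=1,\dots,m$ let $S_{k,0}\geq S_{k,1}\geq\cdots$ be subgroups with $S_{k,j}\leq H_j$. Let $\theta$ be a character of $\bigcap_jH_j$ that vanishes on each $\bigcap_jS_{k,j}$. Then for all large $j$ it extends to a character of $H_j$ that vanishes on each $S_{k,j}$.
\end{lem}

\begin{proof}
Since $H^1(\bigcap_jH_j)=\varinjlim H^1(H_j)$, the character $\theta$ extends to some $H_l$. The kernel of the extension is open in $H_l$ and contains $\bigcap_jS_{k,j}$. By compactness it contains $S_{k,j}$ for all large $j$.
\end{proof}

A \emph{chain of elementary splittings} is a sequence of pairs $(G_i,\cP_i)$ in which each $(G_{i+1},\cP_{i+1})$ is a vertex pair of a specified elementary splitting of $(G_i,\cP_i)$.

\begin{thm}\label{chain}
Let $(G_i,\cP_i)_{i\geq0}$ be an infinite chain of elementary splittings, with $(G_0,\cP_0)$ finitely generated. After discarding finitely many terms and replacing the members of each $\cP_i$ by conjugates in $G_i$, the following hold.
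\begin{itemize}
\item[(1)] Every step is of type {\rm(b)} or {\rm(c)} in Lemma \ref{rank}, and $\cP_i=(P_{1,i},\dots,P_{m,i})$ with $P_{k,i+1}\leq P_{k,i}$.
\item[(2)] Put $K=\bigcap_iG_i$ and $Q_k=\bigcap_iP_{k,i}$. Let $\Gamma_i$ be the pro-$p$ group obtained by amalgamating each $P_{k,i}$ with $K$ along $Q_k$. Then
\[
G_i=\Gamma_i\amalg F_i,
\]
where $F_i$ is a free pro-$p$ group of finite rank $e$ independent of $i$.
\item[(3)] If infinitely many of the splittings are not peripheral, then $e\geq1$.
\end{itemize}
\end{thm}

\begin{proof}
(1) By Lemma \ref{rank} the numbers $\kappa(G_i,\cP_i)$ do not increase, so we may assume that they are constant. The number $d(G_i,\cP_i)$ then drops at steps of type (a) and is unchanged at steps of types (b) and (c). So we may assume that type (a) does not occur. Now $m$ and $d=d(G_i,\cP_i)$ do not depend on $i$.

Fix $k$. The $i$-th splitting uses a conjugate $P_{k,i}^{g_i}$ with $g_i\in G_i$, and $P_{k,i+1}\leq P_{k,i}^{g_i}$. The maps $G_{i+1}\to G_i$, $h\mapsto g_ih$, form an inverse system of non-empty compact spaces. Hence there are $h_i\in G_i$ with $h_i=g_ih_{i+1}$ for all $i$. Replacing $P_{k,i}$ by $P_{k,i}^{h_i}$ makes the sequence descending. The descriptions in (b) and (c) remain valid, since $h_{i+1}\in G_{i+1}$.

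\smallskip

(2) Put $\cQ=(Q_1,\dots,Q_m)$. The images of the restriction maps
\[
\rho_i\colon X(G_i,\cP_i)\to X(K,\cQ)
\]
form an ascending sequence of subspaces of dimension at most $d$. By Lemma \ref{limit} their union is $X(K,\cQ)$. Discarding more terms, we may assume that every $\rho_i$ is surjective. Its kernel then has dimension $e=d-d(K,\cQ)$.

Fix $i$. Choose a basis $\eta_1,\dots,\eta_e$ of $\ker\rho_i$ and elements $x_1,\dots,x_e$ of $G_i$ with $\eta_j(x_l)=\delta_{jl}$. Let $F$ be free pro-$p$ of rank $e$ and put $H=\Gamma_i\amalg F$. Let $\varphi\colon H\to G_i$ be induced by the inclusions of $K$ and of the $P_{k,i}$, and send a basis of $F$ to $x_1,\dots,x_e$. We show that $\varphi$ is an isomorphism.

We have $X(H,\cP_i)=X(K,\cQ)\oplus\Hom(F,\F_p)$, a space of dimension $d$. By the choice of the $x_l$, the map
\[
\varphi^*\colon X(G_i,\cP_i)\to X(H,\cP_i)
\]
is injective, and so it is bijective. A character of $G_i$ that vanishes on $\varphi(H)$ belongs to $\ker\varphi^*$ and is therefore zero. Thus $\varphi$ is surjective.

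Suppose that $N=\ker\varphi$ is not trivial. Since $H$ is pro-$p$, there is a subgroup $N_1$ of index $p$ in $N$ that is normal in $H$. Then $\pi\colon E=H/N_1\to G_i$ is a central extension by $\F_p$, marked by the natural maps $s_k\colon P_{k,i}\to H\to E$. The natural map $K\to H\to E$ is a section that agrees with $s_k$ on $Q_k$. So the marked extension is trivial on $(K,\cQ)$.

Apply Lemma \ref{limit} to the groups $\pi^{-1}(G_j)$ and their subgroups $s_k(P_{k,j})$, for $j\geq i$. It shows that the marked extension is already trivial on $(G_j,\cP_j)$ for some $j\geq i$. By $j-i$ applications of Lemma \ref{step}, it is trivial on $(G_i,\cP_i)$. This gives an element of $X(H,\cP_i)$ that does not vanish on $N$, contrary to the surjectivity of $\varphi^*$. Hence $N=1$.

\smallskip

(3) Some remaining step, say the $i$-th, is of type (c). Then the map $X(G_i,\cP_i)\to X(G_{i+1},\cP_{i+1})$ is not injective, and so $\ker\rho_i\neq0$.
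\end{proof}

\begin{cor}\label{relative}
Consider a chain of elementary splittings of a finitely generated pair. Suppose that the specified splitting of $(G_i,\cP_i)$ is free whenever this pair has a free elementary splitting. Then only finitely many splittings in the chain are not peripheral.
\end{cor}

\begin{proof}
Otherwise Theorem \ref{chain} gives $G_i=\Gamma_i\amalg F_i$ with $F_i\neq1$ for all large $i$. Thus $G_i$ is an HNN-extension over the trivial group whose vertex group contains all members of $\cP_i$. By hypothesis the $i$-th splitting is free. But the edge group of a step of type (b) or (c) is not trivial.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $\cP_0$ to be empty. Then no splitting is peripheral and $\Gamma_i=K$. Part (1) follows from Theorem \ref{chain}, and part (2) from Corollary \ref{relative}.
\end{proof}

\section{Splittings over finite and two-ended subgroups}

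Here we deduce Theorem B. We first collect the facts about pro-$p$ trees that are used from now on.

A splitting of $G$ gives an action on a standard pro-$p$ tree. There is one orbit of edges, and the vertex and edge stabilizers are the conjugates of the vertex and edge groups \cite[Section 4]{RZtrees}. The group $G$ fixes no vertex, because each vertex group lies in the kernel of a non-zero character.

\begin{itemize}
\item[(T1)] Let a pro-$p$ group act on a pro-$p$ tree. If its set of fixed points is not empty, then it is a subtree. If the group fixes two distinct vertices, then it fixes an edge. If the group is finite, then it fixes a vertex \cite[Theorem 3.7, Corollary 3.8, Theorem 3.9]{RZtrees}.
\item[(T2)] A pro-$p$ group acting on a pro-$p$ tree with finite quotient graph is the fundamental pro-$p$ group of the corresponding finite graph of stabilizers \cite[Theorem 6.6.1]{Ribes}. The fundamental pro-$p$ group of any connected subgraph embeds in it \cite[Section 2]{CZ}.
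\item[(T3)] If a finitely generated pro-$p$ group has an open subgroup that is a free pro-$p$ product of two non-trivial groups, then it splits over a finite subgroup \cite{WZ}.
\item[(T4)] A finitely generated pro-$p$ group acting on a pro-$p$ tree without a fixed vertex splits over an edge stabilizer \cite{CZ}.
\end{itemize}

By (T1), a group fixes a vertex as soon as one of its open normal subgroups does. In particular, the vertex groups of a splitting have infinite index.

\begin{lem}\label{refine}
Let $H$ act on a pro-$p$ tree with finite quotient graph and procyclic edge stabilizers. Let $V$ be a vertex stabilizer that is not procyclic. Then there is a finite, possibly empty, chain of splittings from $H$ to $V$, each over an edge stabilizer of this action.
\end{lem}

\begin{proof}
By (T2), $H$ is the fundamental pro-$p$ group of a finite graph of stabilizers, and we may take $V$ to be the group at one of its vertices $v$. We use induction on the number of edges. If there are none, then $H=V$.

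Otherwise remove an edge, with edge group $C$, and let $H'\leq H$ be the fundamental pro-$p$ group of the component containing $v$. Then $H=\HNN(H',C,t)$ or $H=H'\amalg_CH''$. We have $H'\neq C$, since $V\leq H'$. So either this decomposition is a splitting, or $H''=C$ and $H=H'$. In both cases the induction hypothesis applies to $H'$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that the chain is infinite. Let $U$ be a torsion-free open normal subgroup of $G$ and put $U_i=U\cap G_i$. Since $G_{i+1}$ has infinite index in $G_i$, the group $U_{i+1}$ has infinite index in $U_i$. As this holds for every $i$, no $U_i$ is procyclic.

The group $U_i$ acts with finite quotient graph on the standard tree of the $i$-th splitting, and $U_{i+1}$ is a vertex stabilizer. The edge stabilizers are torsion-free and virtually procyclic, hence procyclic. By Lemma \ref{refine} there is a non-empty finite chain of splittings from $U_i$ to $U_{i+1}$ over these edge stabilizers. Concatenating, we get an infinite chain of splittings of $U$ over procyclic subgroups.

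By Lemma \ref{rank} all the $U_i$, and hence all the $G_i$, are finitely generated. By Theorem \ref{chain}(1), only finitely many splittings in the concatenated chain are free. By Theorem A(1), for large $i$ the group $U_i$ has $\Z_p$ as a free factor. Not being procyclic, it is a free pro-$p$ product of two non-trivial groups.

Now (T3) shows that $G_i$ splits over a finite subgroup. By hypothesis the $i$-th splitting has a finite edge group, so $U_i$ acts on its standard tree with trivial edge stabilizers. Hence, for every large $i$, the splittings leading from $U_i$ to $U_{i+1}$ are free. This is a contradiction.
\end{proof}

\section{Rigid subgroups of finitely generated pro-$p$ groups}

We turn to Theorem C. By (T4), a finitely generated pro-$p$ group that is not procyclic is rigid if and only if it has no splitting over a procyclic subgroup.

A \emph{cyclic hierarchy} of $G$ is a rooted tree whose nodes are labelled by subgroups, with $G$ at the root, such that the children of any non-terminal node are the vertex groups of a splitting of that node over a procyclic subgroup.

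\begin{pro}\label{hierarchy}
Every finitely generated pro-$p$ group has a finite cyclic hierarchy in which all the groups are finitely generated and each terminal group is rigid or finite cyclic.
\end{pro}

\begin{proof}
At each node use a free splitting if there is one. Otherwise use any splitting over a procyclic subgroup, and stop if there is none. All the groups are finitely generated by Lemma \ref{rank}. Every node has at most two children, and by Theorem A(2) there is no infinite branch. So the tree is finite by K\"onig's lemma. A terminal group that is not procyclic is rigid. A procyclic one is finite, since $\Z_p$ splits freely.
\end{proof}

\begin{proof}[Proof of Theorem C]
Take a hierarchy as in Proposition \ref{hierarchy}, and let $R_1,\dots,R_m$ be its rigid terminal groups. Then (1) holds.

\smallskip

(2) A rigid subgroup $R$ of a non-terminal node fixes a vertex of the corresponding standard tree, so it is conjugate into a child. Descending, we find that $R$ is conjugate into a terminal group. As $R$ is not procyclic, this group is one of the $R_j$.

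For uniqueness we show that if $R_j\cap R_k^g$ is not procyclic, then $j=k$ and $g\in R_j$. We use induction on the depth of the hierarchy; depth zero is clear. Let $A$ and $A'$ be the children of the root from which $R_j$ and $R_k$ descend. Then $R_j\cap R_k^g$ fixes the vertices $A$ and $g^{-1}A'$ of the standard tree. It fixes no edge, so by (T1) these vertices coincide. Thus $A$ and $A'$ are the same child and $g\in A$. The induction hypothesis now applies to $A$.

\smallskip

(3) Put $\delta(H)=\max\{d(H)-1,0\}$. Both vertex groups of an amalgamated product are non-trivial. Hence, by Lemma \ref{rank}, the sum of the values of $\delta$ on the children of a node is at most its value on the node. Summing down the hierarchy gives the inequality.

\smallskip

(4) A splitting of $H$ over $C$, with vertex groups $H_v$, has a Mayer--Vietoris sequence \cite[Chapter 9]{RZ}
\begin{equation}\label{MV}
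H^{n-1}(C)\to H^n(H)\to\bigoplus_vH^n(H_v)\to H^n(C).
\end{equation}
The cohomology of a procyclic pro-$p$ group is finite in every degree. So $H^2(G)$ is finite if and only if every $H^2(R_j)$ is finite. A finitely generated pro-$p$ group is finitely presented exactly when its $H^2$ is finite, and the first assertion follows.

Coherence passes to subgroups. Conversely, suppose that every $R_j$ is coherent, and let $H\leq G$ be finitely generated. Apply Proposition \ref{hierarchy} to $H$. Its rigid terminal groups are finitely generated, and by (2) they are conjugate into the $R_j$. So they are finitely presented. By the first assertion, applied to $H$, so is $H$.

\smallskip

(5) If $G$ is torsion-free, then the finite terminal groups are trivial and every edge group $C$ has $H^n(C)=0$ for $n\geq2$. So the middle map in \eqref{MV} is surjective for $n=2$ and bijective for $n\geq3$. The assertion follows by induction on the depth.
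\end{proof}

\begin{cor}
Let $G$ be a finitely generated pro-$p$ group in which every finitely generated subgroup is procyclic or splits over a procyclic subgroup. Then $G$ is finitely presented and coherent. If it is torsion-free, then $\cd G\leq2$.
\end{cor}

\begin{proof}
Here $m=0$ in Theorem C.
\end{proof}

A question going back to Serre and Gildenhuys \cite{Gildenhuys} asks whether every torsion-free one-relator pro-$p$ group has cohomological dimension at most two. Theorem C reduces this question, as well as the question of coherence, to rigid groups.

\begin{cor}
Let $G$ be a finitely generated torsion-free pro-$p$ group with one defining relator. If $\cd G>2$, or if $G$ is not coherent, then $G$ contains a rigid one-relator subgroup $R$ with the same property and with $d(R)\leq d(G)$.
\end{cor}

\begin{proof}
By parts (4) and (5) of Theorem C, some $R=R_j$ has the property. By part (5) we have $\dim H^2(R)\leq\dim H^2(G)\leq1$, and $H^2(R)\neq0$ because $R$ is not free. The bound on $d(R)$ is part (3).
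\end{proof}

\section{Splittings over free pro-$p$ groups of rank two}

It remains to construct the groups of Theorem D. Let $F_1$ be the free pro-$p$ group with basis $a,b_1,t_1$. Define
\[
b_{i+1}=b_i^{t_i},\qquad t_{i+1}=a^{t_i},\qquad F_i=\langle a,b_1,\dots,b_i,t_i\rangle .
\]
The displayed generators form a basis of $F_i$. Indeed, if this holds for $i$, then the generators of $F_{i+1}$ are part of a Schreier basis of the subgroup of index $p$ in $F_i$ that contains $a,b_1,\dots,b_i$. Comparing presentations, we get
\begin{equation}\label{freeHNN}
F_i=\HNN(F_{i+1},\langle a,b_i\rangle,t_i).
\end{equation}
The subgroup $L=\langle a,b_1,b_2,\dots\rangle$ lies in every $F_i$. Put $Z=\Z_p^2$, and let $G_i$ be the quotient of $F_i\amalg Z$ by the normal closure of $[L,Z]$. The natural epimorphism $G_i\to F_i\times Z$ induces an isomorphism of Frattini quotients, so $d(G_i)=i+4$.

\begin{lem}\label{embed}
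The natural map $G_{i+1}\to G_i$ is injective, and
\[
G_i=\HNN(G_{i+1},\langle a,b_i\rangle,t_i).
\]
\end{lem}

\begin{proof}
The relations $[L,Z]=1$ involve only $F_{i+1}$ and $Z$, so the presentation as an HNN-extension follows from \eqref{freeHNN}.

For an open normal subgroup $V$ of $F_1$, let $G_{i,V}$ be the quotient of $F_i\amalg Z$ by the normal closure of $[F_i\cap LV,Z]$. In any finite quotient of $G_i$, the image of $Z$ is centralized by an open subgroup of $F_i$ containing $L$. Hence $G_i=\varprojlim_VG_{i,V}$.

Now $G_{i,V}=W_{i,V}\rtimes F_i$, where $W_{i,V}$ is the free pro-$p$ product of copies of $Z$ indexed by the finite set $F_iV/LV$, and $F_i$ permutes the copies. Since $F_{i+1}V/LV$ is a subset of $F_iV/LV$, the group $W_{i+1,V}$ is a free factor of $W_{i,V}$. So $G_{i+1,V}\to G_{i,V}$ is injective, and we pass to the inverse limit.
\end{proof}

\begin{lem}\label{full}
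If $L\leq M\leq F_i$ and $d(M)\leq i+2$, then $M=F_i$.
\end{lem}

\begin{proof}
Write $t=t_i$ and $F_i=D\amalg\langle t\rangle$, where $D=\langle a,b_1,\dots,b_i\rangle\leq M$. Suppose that $t\notin M$.

Let $V$ be any open subgroup of $F_i$ that contains $M$ but not $t$. The double cosets $DV=V$ and $DtV$ are distinct. By the Kurosh theorem for open subgroups \cite[Theorem 9.1.9]{RZ}, suitable $V$-conjugates of $D$ and of $V\cap D^t$ are distinct factors in a free decomposition of $V$. Hence $H^1(V)\to H^1(D)\oplus H^1(V\cap D^t)$ is surjective. Taking the direct limit over $V$, we obtain
\[
d(M)\geq d(D)+d(M\cap D^t).
\]
The group $M\cap D^t$ contains $b_{i+1}=b_i^t$ and $b_{i+2}=b_i^{at}$, which do not commute. So $d(M)\geq(i+1)+2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem D]
By Lemma \ref{embed} the $G_i$ form an infinite chain of splittings over free pro-$p$ groups of rank two. By (T4) it suffices to show that $G_i$ does not split over a procyclic subgroup. Suppose that it does, and let $T$ be the standard tree.

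The subgroup $\langle a\rangle\times Z\cong\Z_p^3$ is rigid. Indeed, in a splitting of $\Z_p^3$ over a procyclic subgroup the vertex groups would have infinite index, hence rank at most two, and \eqref{MV} would give $H^3(\Z_p^3)=0$. So $Z$ fixes a vertex of $T$. By (T1) this vertex is unique, and therefore it is also fixed by $L$, which centralizes $Z$. Its stabilizer $A$ is a conjugate of a vertex group, so $d(A)\leq i+4$ by Lemma \ref{rank}.

Let $M$ be the image of $A$ under $G_i\to F_i$. The subgroup $Z\leq A$ lies in the kernel of this map, and $Z/\Phi(Z)$ embeds in $A/\Phi(A)$ because it embeds in $G_i/\Phi(G_i)$. Hence $d(M)\leq i+2$, and Lemma \ref{full} gives $M=F_i$. It follows that $A$ maps onto $F_i\times Z$, and so onto $G_i/\Phi(G_i)$. Thus $A=G_i$, which is impossible for a conjugate of a vertex group.
\end{proof}

\begin{rem*}
The length of the chain in Theorem A(2) cannot be bounded in terms of $d(G)$. Let $H_n$ be the pro-$p$ group $\langle x,y\mid[x^{p^n},y]\rangle$. For $n\geq1$ we have $H_n=\langle x\rangle\amalg_{\langle x^p\rangle}H_{n-1}$, and amalgamated free pro-$p$ products over procyclic subgroups are proper \cite[Theorem 3.2]{RibesAm}. Each $H_n$ has two generators, is torsion-free and is not free, so it does not split freely. Thus $H_n>\cdots>H_0=\Z_p^2$ satisfies the hypothesis of Theorem A(2).
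\end{rem*}

\end{document}
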